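\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\gam}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}

\title[Hamiltonicity and invariant theory]{Hamiltonicity via invariant theory of cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\gam$ be a graph on $n\geq 3$ vertices, and let $V$ be the first cohomology of its right-angled Artin group over an infinite field of characteristic two. We show that $\bigwedge^n(\bigwedge^2V)$ contains exactly one $\GL(V)$--invariant line, and that $\gam$ has a Hamiltonian cycle if and only if the cup product does not annihilate this line. Non-Hamiltonicity of a graph is thus expressed by polynomial equations in the cup product, and it persists under degeneration. These equations have the least possible degree, and no other characteristic admits equations of that degree. As an application, we obtain new sufficient conditions for Hamiltonicity over every field.
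\end{abstract}

\maketitle

\section{Introduction}

Perfect matchings and Hamiltonian cycles are the two most familiar kinds of spanning subgraph. The first has a classical algebraic description: by a theorem of Tutte~\cite{Tutte47}, a graph has a perfect matching exactly when the Pfaffian does not vanish on the space of alternating forms supported on its edges. A change of basis only rescales the Pfaffian, so this condition can be stated without knowing which vectors are the vertices. In this paper we give a description of the same kind for Hamiltonian cycles.

The natural setting is the cohomology of right-angled Artin groups. To a finite simplicial graph $\gam$ one associates the group
\[A(\gam)=\langle V(\gam)\mid [v,w]=1 \text{ whenever } \{v,w\}\in E(\gam)\rangle.\]
Droms~\cite{Droms} proved that $\gam$ can be recovered from $A(\gam)$, and there is a substantial literature on how particular properties of $\gam$ appear in the group; see the survey~\cite{Koberda}.

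\subsection{Combinatorics versus invariant theory}

Let $V$ and $W$ be finite dimensional vector spaces over a field $F$. By a \emph{pairing} we mean a linear map $q\colon\Ext^2V\to W$. We write $xy$ for the product in $\Ext^2V$ of $x,y\in V$. The \emph{product graph} of a finite family of vectors in $V$ has the members of the family as vertices, with $x$ and $y$ adjacent when $q(xy)\neq 0$. The main example is the cup product pairing $q_\gam$, for which
\[V=H^1(A(\gam),F),\qquad W=H^2(A(\gam),F).\]

Flores, Kahrobaei and Koberda~\cite{FKK} call a pairing \emph{cyclic Hamiltonian} if the product graph of every basis of $V$ has a Hamiltonian cycle. They prove that $\gam$ has a Hamiltonian cycle if and only if $q_\gam$ is cyclic Hamiltonian, and likewise for paths. With Le Coz~\cite{FKKL}, they later showed that the product graph of every basis contains a copy of $\gam$. Related statements for matrix spaces were obtained by Li, Qiao, Wigderson, Wigderson and Zhang~\cite{LQWWZ}.

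The theorem of~\cite{FKKL} shows that this type of characterization is available for every property which is preserved by adding edges. It therefore uses nothing particular to Hamiltonicity, and it still asks for a Hamiltonian cycle in each of many auxiliary graphs. One would like the algebra itself to supply the criterion.

\begin{prob}\label{prob:class}
Find a canonical object in the cohomology of $A(\gam)$ whose nonvanishing is equivalent to the Hamiltonicity of $\gam$.
\end{prob}

Our first result solves Problem~\ref{prob:class}. Its second condition mentions neither bases nor cycles.

\begin{thm}\label{thm:main}
Let $F$ be an infinite field of characteristic two, let $\gam$ be a graph on $n\geq 3$ vertices, and let $V=H^1(A(\gam),F)$. Then $\Ext^n(\Ext^2V)$ contains exactly one $\GL(V)$--invariant line, and the following are equivalent:
\begin{enumerate}
\item $\gam$ has a Hamiltonian cycle.
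\item The invariant line has nonzero image under the map
\[\Ext^nq_\gam\colon \Ext^n\big(\Ext^2H^1(A(\gam),F)\big)\longrightarrow \Ext^nH^2(A(\gam),F).\]
\end{enumerate}
\end{thm}

For any pairing $q$ on $V$, the image of a generator of the invariant line is an element $\h(q)\in\Ext^nW$, which we call the \emph{Hamiltonian class} of $q$. Its coordinates are polynomials of degree $n$ in $q$. The next result shows that neither the class nor the characteristic is a matter of choice.

\begin{thm}\label{thm:equations}
Let $F$ be an infinite field, let $\dim V=n\geq 4$, and let $\N\subset\Hom(\Ext^2V,W)$ be the set of pairings which are not cyclic Hamiltonian.
\begin{enumerate}
\item If $F$ has characteristic two, then the polynomials of degree at most $n$ which vanish on $\N$ are exactly the functions $q\mapsto\varphi(\h(q))$, with $\varphi\in(\Ext^nW)^*$.
\item In any other characteristic, no nonzero polynomial of degree at most $n$ vanishes on $\N$.
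\end{enumerate}
\end{thm}

Having equations allows one to pass to limits. Regard the pairings of all graphs on $n$ vertices as elements of $\Hom(\Ext^2F^n,F^m)$, where $m=\binom n2$. We say that $\gam$ \emph{degenerates} to $\Lambda$ if $q_\Lambda$ lies in the Zariski closure of the $\GL_n(F)\times\GL_m(F)$--orbit of $q_\gam$.

\begin{cor}\label{cor:degeneration}
Let $F$ be an infinite field of characteristic two. If $\gam$ degenerates to a graph with a Hamiltonian cycle, then $\gam$ has a Hamiltonian cycle.
\end{cor}

This property is special to Hamiltonicity. Degenerations can create new subgraphs, and Corollary~\ref{cor:degeneration} becomes false if the Hamiltonian cycle is replaced by any other disjoint union of cycles (Proposition~\ref{prop:other}).

\subsection{Linear algebra}

Although the Hamiltonian class exists only in characteristic two, it has consequences over all fields. A \emph{projective frame} in an $n$--dimensional space is a family of $n+1$ vectors, any $n$ of which form a basis. A graph is \emph{Hamilton-connected} if any two of its vertices are the ends of a Hamiltonian path.

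\begin{thm}\label{thm:frames}
Let $F$ be any field and let $\gam$ have at least two vertices.
\begin{enumerate}
\item $\gam$ has a Hamiltonian path if and only if the product graph of every projective frame in $H^1(A(\gam),F)$ has a Hamiltonian cycle.
\item If $\gam$ has a Hamiltonian cycle, then the product graph of every projective frame in $H^1(A(\gam),F)$ is Hamilton-connected.
\end{enumerate}
\end{thm}

When $\gam$ is a path, this is a statement about matrices.

\begin{cor}\label{cor:matrix}
Let $n\geq 2$, and let $A$ be an $(n+1)\times n$ matrix over a field whose $n\times n$ submatrices are all invertible. Then the rows of $A$ can be arranged in a circle so that any two neighboring rows contain an invertible $2\times 2$ submatrix on consecutive columns.
\end{cor}

The central lemma of~\cite{FKK} provides a linear arrangement of this kind for the rows of an invertible matrix. It is recovered by appending the sum of the rows and then deleting it from the circle. Theorem~\ref{thm:frames} also lets one deduce the Hamiltonicity of a graph from its Bestvina--Brady group (Corollary~\ref{cor:BB}).

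The generator of the invariant line is the formal sum of all Hamiltonian cycles on a basis of $V$, and the main point of the paper is that a change of basis merely multiplies this sum by the square of the determinant. The cancellation responsible for this is the rotation of P\'osa~\cite{Posa}, in the form used in Thomason's lollipop argument~\cite{Thomason}. Characteristic two has long been useful for Hamiltonian cycles: it appears in Tutte's proof of Smith's theorem~\cite{Tutte46}, in the algorithms of Bj\"orklund~\cite{Bjorklund} and of Cygan, Kratsch and Nederlof~\cite{CKN}, and in the identities of~\cite{KCD}. We do not know of an earlier publication which uses it to obtain invariance under the general linear group.

We do not determine whether Corollary~\ref{cor:degeneration} holds in other characteristics, and we make no algorithmic claim. See Section~\ref{sec:questions}.

\section{The Hamiltonian class}\label{sec:class}

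\subsection{Cohomology of right-angled Artin groups}

We need only the following standard description of the cup product; see~\cite{FKK,Koberda}.

\begin{lem}\label{lem:coho}
Let $\gam$ have vertices $v_1,\ldots,v_n$, and let $F$ be any field. The dual classes $v_1^*,\ldots,v_n^*$ form a basis of $H^1(A(\gam),F)$, and the cup product on this space is alternating. We have $v_i^*\smile v_j^*=0$ when $v_i$ and $v_j$ are not adjacent. The products $v_i^*\smile v_j^*$ with $i<j$ and $\{v_i,v_j\}\in E(\gam)$ form a basis of $H^2(A(\gam),F)$.
\end{lem}

\subsection{A linear algebraic reduction}

For the rest of this section, $F$ has characteristic two and $\dim V=n\geq 3$. The symbol $\wedge$ is reserved for the product in the exterior algebra of $\Ext^2V$. This product is commutative, and a repeated factor makes it vanish.

Let $\B$ be a basis of $V$. For a graph $\Lambda$ whose vertices belong to $\B$, put
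\[[\Lambda]=\bigwedge_{\{x,y\}\in E(\Lambda)}xy.\]
As $\Lambda$ ranges over the graphs on $\B$ with $n$ edges, these elements form a basis of $\Ext^n(\Ext^2V)$. We define
\[H_\B=\sum_C\,[C],\]
where $C$ runs over the $(n-1)!/2$ Hamiltonian cycles of the complete graph on $\B$.

\begin{lem}\label{lem:invariance}
For every $g\in\GL(V)$, we have $H_{g\B}=g\cdot H_\B=\det(g)^2H_\B$.
\end{lem}

\begin{lem}\label{lem:unique}
If $F$ is infinite, then every element of $\Ext^n(\Ext^2V)$ which is fixed by $\SL(V)$ is a multiple of $H_\B$.
\end{lem}

We postpone the proofs to the next two subsections, and first draw the consequences.

\begin{defin}
The \emph{Hamiltonian class} of a pairing $q\colon\Ext^2V\to W$ is
\begin{equation}\label{eq:class}
\h(q)=(\Ext^nq)(H_\B)=\sum_C\ \bigwedge_{\{x,y\}\in E(C)}q(xy)\ \in\ \Ext^nW.
\end{equation}
\end{defin}

By Lemma~\ref{lem:invariance}, a different choice of $\B$ multiplies $\h(q)$ by a nonzero scalar which does not depend on $q$. Over the field with two elements there is no ambiguity at all.

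\begin{lem}\label{lem:detect}
If $\h(q)\neq 0$, then $q$ is cyclic Hamiltonian. For a graph $\gam$, we have $\h(q_\gam)\neq 0$ if and only if $\gam$ has a Hamiltonian cycle.
\end{lem}
\begin{proof}
If $\h(q)\neq0$, then in every basis some summand of~\eqref{eq:class} is nonzero. The corresponding cycle lies in the product graph.

For $q_\gam$, use the basis $\{v_1^*,\ldots,v_n^*\}$. By Lemma~\ref{lem:coho}, a cycle which uses a non-edge of $\gam$ contributes zero to~\eqref{eq:class}, while the Hamiltonian cycles of $\gam$ contribute distinct members of a basis of $\Ext^nW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The line spanned by $H_\B$ is invariant by Lemma~\ref{lem:invariance}. Any invariant line is fixed pointwise by $\SL(V)$, which is the commutator subgroup of $\GL(V)$. Hence there is no other, by Lemma~\ref{lem:unique}. The equivalence is Lemma~\ref{lem:detect}.
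\end{proof}

\subsection{Lollipops and figure eights}

\begin{proof}[Proof of Lemma~\ref{lem:invariance}]
The equality $H_{g\B}=g\cdot H_\B$ holds by definition. It suffices to prove the second equality for diagonal matrices and elementary transvections with respect to $\B$, since these generate $\GL(V)$. A diagonal $g$ multiplies each $[C]$ by $\det(g)^2$, because all vertices of $C$ have degree two.

Now let $u,v\in\B$ be distinct, and let $g$ send $u$ to $u+tv$ and fix the rest of $\B$. Let $C$ be a Hamiltonian cycle in which $u$ has neighbors $a$ and $b$, and let $P$ be the path $C-u$. Then
\begin{align*}
g\cdot[C]&=(ua+t\,va)\wedge(ub+t\,vb)\wedge[P]\\
&=[C]+t\,(va\wedge ub+ua\wedge vb)\wedge[P]+t^2\,va\wedge vb\wedge[P].
\end{align*}
We show that the coefficients of $t$ and of $t^2$ vanish after summing over $C$.

A Hamiltonian cycle together with one of its two edges at $u$ corresponds, by deleting that edge, to a Hamiltonian path $Q$ starting at $u$. So the total coefficient of $t$ is
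\[\sum_Q va\wedge[Q],\]
where $a$ denotes the last vertex of $Q$. A summand is zero if $v$ is the last or the second to last vertex of $Q$. Otherwise $Q=(u,\ldots,v,c,\ldots,a)$ with $c\neq a$. Reversing the part after $v$ gives a different path $Q'=(u,\ldots,v,a,\ldots,c)$, and $Q\mapsto Q'$ is an involution. Adding the edge $\{v,a\}$ to $Q$ and adding $\{v,c\}$ to $Q'$ produce the same graph, namely a cycle through $v$ with a path attached from $v$ to $u$. The summands therefore cancel in pairs.

The total coefficient of $t^2$ is
\[\sum_P va\wedge vb\wedge[P],\]
where $P$ runs over the unoriented Hamiltonian paths on $\B\setminus\{u\}$ and $a,b$ are the ends of $P$. A summand is zero if $v$ is an end of $P$ or is adjacent in $P$ to an end. Otherwise it equals $[\Lambda]$, where $\Lambda$ is a union of two cycles which meet only at $v$ and cover $\B\setminus\{u\}$. The paths that give a fixed $\Lambda$ are obtained by deleting one edge at $v$ from each of its two cycles. There are four of them, so this sum vanishes too.
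\end{proof}

\begin{rem}
For even $n$ there is a direct relation with the Pfaffian. Sum $[M]\wedge[M']$ over all unordered pairs of distinct perfect matchings $M,M'$ on $\B$. A spanning union of $c$ even cycles occurs $2^{c-1}$ times, as in~\cite{Tutte46}, so the result is $H_\B$. Thus $H_\B$ is the divided square of $\sum_M[M]$.
\end{rem}

\subsection{Uniqueness of the invariant line}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
Let $X=\sum_\Lambda c_\Lambda[\Lambda]$ be fixed by $\SL(V)$. Scaling $x\in\B$ by $t$ and $y\in\B$ by $t^{-1}$ multiplies $[\Lambda]$ by $t^{\deg x-\deg y}$. Since $F$ is infinite, every $\Lambda$ with $c_\Lambda\neq0$ is regular. It has $n$ edges, so it is a spanning union of disjoint cycles. Permutation matrices have determinant one in characteristic two, so $c_\Lambda$ depends only on the isomorphism type of $\Lambda$. It remains to show that $c_\Lambda=0$ if $\Lambda$ has two different cycles $C$ and $C'$.

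Choose $v\in C$, $u\in C'$ and a neighbor $x$ of $u$. Let $L$ be obtained from $\Lambda$ by replacing $\{u,x\}$ with $\{v,x\}$. Then $u$ has degree one in $L$, so $c_L=0$. Let $g$ be the transvection $u\mapsto u+v$. The $2$--regular graphs which contribute to the coefficient of $[L]$ in $g\cdot X$ arise from $L$ by replacing one of its three edges $\{v,y\}$ with $\{u,y\}$. The choice $y=x$ gives $\Lambda$. The other two choices give graphs $\Lambda'$ and $\Lambda''$ in which $C$ and $C'$ have been merged into a single cycle. Since $g\cdot X=X$, we get
\[c_\Lambda+c_{\Lambda'}+c_{\Lambda''}=0.\]
The graphs $\Lambda'$ and $\Lambda''$ are isomorphic, and so $c_\Lambda=0$.
\end{proof}

\section{Equations and degenerations}

\subsection{The equations of lowest degree}

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
In characteristic two, the functions $\varphi(\h(q))$ vanish on $\N$ by Lemma~\ref{lem:detect}. Conversely, in any characteristic, let $f$ be a polynomial of degree at most $n$ which vanishes on $\N$. Fix a basis $\B$ of $V$, and view $f$ as a polynomial in the independent vector variables $q(xy)\in W$, one for each pair of elements of $\B$. Each monomial of $f$ determines a multigraph on $\B$, with one edge for each of its factors.

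If $\Lambda$ is a graph on $\B$ with no Hamiltonian cycle, then $\N$ contains the linear space of all pairings which vanish on the non-edges of $\Lambda$. As $F$ is infinite, no monomial of $f$ has all its edges in $\Lambda$. So the multigraph of each monomial of $f$ contains a Hamiltonian cycle, and by the degree bound it is one. Hence
\[f=\sum_Cf_C,\]
where $f_C$ is multilinear in the $n$ variables attached to the edges of the Hamiltonian cycle $C$.

Let $g$ be the transvection $u\mapsto u+v$, for distinct $u,v\in\B$. Substituting $q(ux)+q(vx)$ for each $q(ux)$ turns $f$ into $f+f_1+f_2$, where $u$ has degree $2-i$ in the multigraph of every monomial of $f_i$. The set $\N$ is $\GL(V)$--invariant, so the previous paragraph also applies to $f+f_1+f_2$. It follows that $f_1=f_2=0$, so $g$ fixes $f$. Changing the sign of a basis vector fixes $f$ as well. These operations generate all permutations of $\B$. Therefore there is a single multilinear form $\varphi$ on $W^n$ such that
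\[f_C=\varphi\big(q(c_1c_2),\ldots,q(c_{n-1}c_n),q(c_nc_1)\big)\]
for every $C$ and every cyclic listing $c_1,\ldots,c_n$ of its vertices. In particular, $\varphi$ is unchanged by cyclic shifts of its arguments.

The identity $f_1=0$ now reads
\begin{equation}\label{eq:relation}
\sum_{(c_1,\ldots,c_n)}\varphi\big(q(c_1c_2),\ldots,q(c_{n-1}c_n),q(c_nv)\big)=0,
\end{equation}
where the sum is over the orderings of $\B$ with $c_1=u$. The terms with any given multigraph must sum to zero. An ordering with $c_{n-1}=v$ gives a path whose last edge is doubled, and no other ordering gives that multigraph. Hence $\varphi$ vanishes when its last two arguments agree. By cyclic symmetry it vanishes when any two adjacent arguments agree, so $\varphi$ is alternating. In characteristic two this says that $f(q)=\varphi(\h(q))$, which proves (1).

For (2) we show that $2\varphi=0$. If $n=4$, this holds because a cyclic shift of four arguments is an odd permutation. If $n\geq5$, take an ordering which begins with $u$ and ends with $v,a,b,c$. Exactly one other ordering gives the same multigraph in~\eqref{eq:relation}, namely the one obtained by exchanging $a$ and $c$. Put
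\[(y_1,y_2,y_3,y_4)=\big(q(va),q(ab),q(bc),q(cv)\big).\]
The two terms give
\[\varphi(\ldots,y_1,y_2,y_3,y_4)+\varphi(\ldots,-y_4,-y_3,-y_2,-y_1)=0,\]
where the omitted arguments are the same in both. Reversing four arguments is an even permutation, so the two terms are equal. Since the arguments are independent variables, $2\varphi=0$.
\end{proof}

\subsection{Degenerations of graphs}

\begin{proof}[Proof of Corollary~\ref{cor:degeneration}]
The set of pairings with $\h(q)=0$ is Zariski closed, and it is invariant under $\GL_n(F)\times\GL_m(F)$ by Lemma~\ref{lem:invariance}. By Lemma~\ref{lem:detect}, it contains the pairing of a graph exactly when that graph has no Hamiltonian cycle.
\end{proof}

\begin{ex}\label{ex:kelmans}
Let $u$ and $v$ be distinct vertices of $\gam$. The \emph{Kelmans transformation}~\cite{Kelmans} from $u$ to $v$ replaces the edge $\{u,x\}$ by $\{v,x\}$, for each neighbor $x\neq v$ of $u$ which is not adjacent to $v$. This is a degeneration over any infinite field.

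To see this, identify the vertices with the basis of $V^*$ dual to the $v_i^*$, so that the coordinates of $q_\gam$ are the forms $xy\in\Ext^2V^*$ with $\{x,y\}\in E(\gam)$. For $t\neq0$, substitute $v+tu$ for $u$. Then $ux$ becomes $vx+t\,ux$. If $x$ is a common neighbor of $u$ and $v$, subtract the coordinate $vx$ and divide by $t$. If $x=v$, just divide by $t$. Setting $t=0$ in the resulting family gives the pairing of the transformed graph.
\end{ex}

\begin{prop}\label{prop:other}
Let $F$ be an infinite field. Let $\Lambda$ be a nonempty disjoint union of cycles with at most $n$ vertices, other than the cycle of length $n$. Then some graph on $n$ vertices contains no copy of $\Lambda$, but degenerates to a graph which contains one.
\end{prop}
\begin{proof}
Let $v$ be a vertex of $\Lambda$ and let $y$ be a neighbor of $v$. Suppose first that $\Lambda$ has fewer than $n$ vertices. Add isolated vertices to reach $n$, let $u$ be one of them, and replace $\{v,y\}$ by $\{u,y\}$. The resulting graph has as many edges as $\Lambda$ and has a vertex of degree one, so it contains no copy of $\Lambda$. The Kelmans transformation from $u$ to $v$ restores $\Lambda$.

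Suppose now that $\Lambda$ has $n$ vertices. Choose $u$ in a different cycle from $v$, and let $a,b$ be its neighbors. Form $\gam$ by replacing $\{v,y\}$ with $\{u,y\}$ and adding $\{v,a\}$ and $\{v,b\}$. The Kelmans transformation from $u$ to $v$ again yields a graph containing $\Lambda$. A spanning $2$--regular subgraph of $\gam$ must use every edge at a vertex of degree two. So it contains the untouched cycles and the path $v,\ldots,y,u$, and it joins one of $u,v$ to $a$ and the other to $b$. It therefore has one component fewer than $\Lambda$.
\end{proof}

\section{From characteristic two to arbitrary fields}

\subsection{Changing the field}

Write $w\in H^1(A(\gam),F)$ as $w=\sum_ja^jv_j^*$. The \emph{support} of $w$ is the set of $v_j$ with $a^j\neq0$. The \emph{pieces} of $w$ are the parts of this sum that correspond to the connected components of the subgraph induced on the support. Two pieces \emph{touch} if their supports meet or are joined by an edge. The next lemma is a linear analogue of Servatius' centralizer theorem~\cite{Servatius}, and it underlies the $1$--blocks of~\cite{FKK,FKKL}.

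\begin{lem}\label{lem:pieces}
We have $w\smile w'=0$ if and only if each piece of $w$ is proportional to every piece of $w'$ that it touches.
\end{lem}
\begin{proof}
Let $w$ and $w'$ have coordinates $a^j$ and $b^j$. By Lemma~\ref{lem:coho}, the product vanishes if and only if $a^jb^k=a^kb^j$ for every edge $\{v_j,v_k\}$.

Suppose this holds, and consider touching pieces with supports $I$ and $I'$. If $v_j\in I$ is adjacent to $v_k\in I'$, then $a^k\neq0$, and so $v_k\in I$. Thus $I$ and $I'$ meet in any case. If $v_j\in I\cap I'$, then $b^k=(b^j/a^j)a^k$ for each neighbor $v_k$ of $v_j$. By connectedness, $I=I'$ and the two pieces are proportional.

Conversely, consider an edge on whose two ends neither $w$ nor $w'$ vanishes identically. On these two vertices, each of $w$ and $w'$ agrees with one of its pieces. These pieces touch, so they are proportional, and the required equality follows. For the remaining edges it is trivial.
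\end{proof}

\begin{lem}\label{lem:transfer}
Let $w_0,\ldots,w_n$ be a projective frame in $H^1(A(\gam),F)$. There are a field $K$ of characteristic two and a projective frame $\widetilde w_0,\ldots,\widetilde w_n$ in $H^1(A(\gam),K)$ such that $w_i\smile w_j=0$ implies $\widetilde w_i\smile\widetilde w_j=0$.
\end{lem}
\begin{proof}
Let $A$ be the $(n+1)\times n$ matrix whose rows are the coordinates of the $w_i$. Let $T$ be a matrix whose rows represent the proportionality classes of pieces of the $w_i$. Then $A=ST$, where the $(i,b)$--entry of $S$ is nonzero exactly when $w_i$ has a piece in the class $b$. Replace the nonzero entries of $S$ and $T$ by distinct indeterminates to obtain $\widetilde S$ and $\widetilde T$. Let $K$ be the field they generate over $\mathbb F_2$, and let the $\widetilde w_i$ be given by the rows of $\widetilde A=\widetilde S\widetilde T$. The pieces of $\widetilde w_i$ have the same supports as those of $w_i$, and proportional pieces remain proportional. The assertion about products thus follows from Lemma~\ref{lem:pieces}.

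Let $R$ be a set of $n$ rows. By the Cauchy--Binet formula,
\[0\neq\det A_R=\sum_J\det S_{R,J}\det T_J,\]
where $J$ runs over the sets of $n$ classes. For some $J$, both determinants on the right have a nonzero term in their Leibniz expansions. The product of these terms corresponds to a monomial in the expansion of $\det\widetilde A_R$. This monomial determines $J$ and both terms, so it occurs exactly once. Hence $\det\widetilde A_R\neq0$.
\end{proof}

\subsection{Projective frames}

We now compute one Hamiltonian class in two bases. In the first it visibly has a single nonzero term, and in the second it produces the cycle we are looking for.

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
For the easy direction of (1), apply the hypothesis to the frame $v_1^*,\ldots,v_n^*,\sum_jv_j^*$. Deleting the last vector from a Hamiltonian cycle in its product graph leaves a Hamiltonian path in $\gam$.

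For the other assertions, suppose that $v_1,\ldots,v_n$ is a Hamiltonian path in $\gam$. Let $w_0,\ldots,w_n$ be a projective frame in $V=H^1(A(\gam),F)$, with product graph $\Delta$. By Lemma~\ref{lem:transfer}, we may assume that $F$ has characteristic two. The linear relation among the $w_i$ has no zero coefficient, so after rescaling we may assume $\sum_iw_i=0$.

Let $U$ be a vector space with basis $u_0,\ldots,u_n$, which we identify with the vertices of $\Delta$. Define $\pi\colon U\to V$ by $\pi(u_i)=w_i$. Its kernel is spanned by $z=\sum_iu_i$. Choose $y_j\in U$ with $\pi(y_j)=v_j^*$, so that $z,y_1,\ldots,y_n$ is a second basis of $U$. Let $\eta_j\in U^*$ be the coefficient of $v_j^*$ in $\pi$. Thus $\eta_j(z)=0$ and $\eta_j(y_k)=\delta_{jk}$.

Say that a form in $\Ext^2U^*$ is \emph{carried by $\Delta$} if it vanishes on $(u_i,u_l)$ whenever $u_i$ and $u_l$ are not adjacent in $\Delta$. For $1\leq j<n$, the form
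\[\omega_j=\eta_j\eta_{j+1}\]
is carried by $\Delta$, because $\omega_j(u_i,u_l)$ is the coefficient of $v_j^*\smile v_{j+1}^*$ in $w_i\smile w_l$.

We claim that for each $j$ there is a form $\theta_j$ carried by $\Delta$ with $\theta_j(z,\cdot)=\eta_j$. Let $v_k$ be a neighbor of $v_j$, and let $Y$ be the set of those $u_i$ for which the vector $(\eta_j(u_i),\eta_k(u_i))$ is nonzero. These vectors span $F^2$, and two elements of $Y$ with nonproportional vectors are adjacent in $\Delta$. So $Y$ induces a connected subgraph of $\Delta$. The coordinates of $\eta_j$ in the dual basis $\{u_i^*\}$ are supported on $Y$, and they sum to $\eta_j(z)=0$. Hence $\eta_j$ is a linear combination of the functionals $u_i^*+u_l^*$, for edges $\{u_i,u_l\}$ of $\Delta$. For such an edge, the form $u_i^*u_l^*$ is carried by $\Delta$ and satisfies $(u_i^*u_l^*)(z,\cdot)=u_i^*+u_l^*$. This proves the claim.

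Consider the pairing
\[p=(\theta_1,\theta_n,\omega_1,\ldots,\omega_{n-1})\colon\Ext^2U\longrightarrow F^{n+1}.\]
In any basis of $U$, the term of~\eqref{eq:class} indexed by a cycle is the determinant of the matrix obtained by evaluating these $n+1$ forms on its $n+1$ edges. In the basis $z,y_1,\ldots,y_n$, the form $\omega_j$ is nonzero only on the edge $\{y_j,y_{j+1}\}$. So only the cycle $(z,y_1,\ldots,y_n)$ can contribute. Its matrix is block triangular, with determinant
\begin{equation}\label{eq:block}
\det\begin{pmatrix}\theta_1(z,y_1)&\theta_1(z,y_n)\\ \theta_n(z,y_1)&\theta_n(z,y_n)\end{pmatrix}
=\det\begin{pmatrix}\theta_1(z,y_1)&\theta_1(z,y_n)\\ 0&1\end{pmatrix}=\theta_1(z,y_1).
\end{equation}
This equals $1$, so $\h(p)\neq0$. By Lemma~\ref{lem:detect}, there is a Hamiltonian cycle on $u_0,\ldots,u_n$ on each of whose edges $p$ is nonzero. All coordinates of $p$ are carried by $\Delta$, so this cycle lies in $\Delta$. This proves (1).

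For (2), fix distinct vertices $u_s$ and $u_t$ of $\Delta$, and put $\theta=u_s^*u_t^*$. The functional $\theta(z,\cdot)=u_s^*+u_t^*$ is nonzero and vanishes on $z$, so it is nonzero on some $y_j$. Since $\gam$ has a Hamiltonian cycle, we may choose the Hamiltonian path to start at the corresponding vertex. Thus $\theta(z,y_1)\neq0$. Replace $\theta_1$ by $\theta$ in the definition of $p$. The computation~\eqref{eq:block} again gives $\h(p)\neq0$.

Consequently some Hamiltonian cycle on $u_0,\ldots,u_n$ has an invertible evaluation matrix. The row of $\theta$ is nonzero, so the cycle contains $\{u_s,u_t\}$. On each other edge $\theta$ vanishes, so one of the forms carried by $\Delta$ does not. Deleting $\{u_s,u_t\}$ leaves a Hamiltonian path in $\Delta$ from $u_s$ to $u_t$.
\end{proof}

Projective frames arise naturally from subgroups. The \emph{Bestvina--Brady group} of $\gam$ is the kernel $N$ of the homomorphism $A(\gam)\to\Z$ sending every vertex to $1$. It is finitely generated if and only if $\gam$ is connected~\cite{BB}, and it is then generated by the elements $uv^{-1}$ with $u$ and $v$ adjacent~\cite{DL}.

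\begin{cor}\label{cor:BB}
Suppose that the Bestvina--Brady group of $\gam$ is isomorphic to $A(\Lambda)$, where $\Lambda$ has at least two vertices. If $\Lambda$ has a Hamiltonian path, then $\gam$ has a Hamiltonian cycle. If $\Lambda$ has a Hamiltonian cycle, then $\gam$ is Hamilton-connected.
\end{cor}
\begin{proof}
Each generator $uv^{-1}$ of $N$ commutes with $u$, so $A(\gam)/N\cong\Z$ acts trivially on $H_1(N,\Z)$. Hence $H_1(A(\gam),\Z)\cong H_1(N,\Z)\oplus\Z$, and restriction identifies $H^1(N,\Q)$ with the quotient of $H^1(A(\gam),\Q)$ by $\sum_jv_j^*$. The restrictions of the $v_j^*$ therefore form a projective frame. Restriction respects cup products, so the product graph of this frame is a spanning subgraph of $\gam$. Now apply Theorem~\ref{thm:frames} to $\Lambda$.
\end{proof}

\section{Some questions}\label{sec:questions}

Away from characteristic two, Theorem~\ref{thm:equations} rules out equations of degree at most $n$, but it says nothing about higher degrees. On the other hand, Theorem~\ref{thm:frames} shows that some consequences of the Hamiltonian class hold over every field.

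\begin{quest}
Over the complex numbers, can a graph with no Hamiltonian cycle degenerate to a graph with one?
\end{quest}

The first step in the proof of Lemma~\ref{lem:unique} shows that an $\SL(V)$--invariant in any exterior power of $\Ext^2V$ is a weighted sum of $d$--regular graphs for some $d$. Each such invariant defines a property of graphs which satisfies the analogue of Corollary~\ref{cor:degeneration}. For $d=2$, this property is Hamiltonicity.

\begin{quest}
In characteristic two, what are the invariants with $d\geq3$, and which properties of graphs do they detect?
\end{quest}

\end{document}
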